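# A one-lemma proof of Minamoto's theorem on the projective dimension of DG-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minamoto proved that the projective dimension of a bounded above DG-module over a connective DG-algebra can be computed from sup-projective resolutions, from Ext groups into the standard heart, or from iterated extensions of shifted projectives. We prove the whole theorem, with no further boundedness or finiteness assumption, from one short lemma and one cycle of inequalities. The inputs are the standard t-structure and the formula $\operatorname{Hom}(R,Y)=H^0Y$. The proof needs no homotopy limits, splitting of idempotents, or computation of Ext from a resolution.

## 1. The theorem

Let $R$ be a DG-algebra over a commutative ring, with $H^{>0}R=0$. Let $\mathsf D$ be its derived category with the standard t-structure, whose heart is $\mathcal H=\operatorname{Mod}H^0R$. Write
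$$\operatorname{Ext}^j(X,Y)=\operatorname{Hom}_{\mathsf D}(X,Y[j])=H^j\,\mathbb R\mathrm{Hom}_R(X,Y),\qquad \sup X=\sup\{n: H^nX\ne0\}.$$
Let $\mathcal P=\operatorname{Add}R$ be the class of direct summands of direct sums of copies of $R$. For classes $\mathcal X,\mathcal Y$, let $\mathcal X*\mathcal Y$ consist of all $Z$ that fit into an exact triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative.

**Projective dimension** [Ye, Definition 2.4]. An interval $[a,b]$ is a *projective concentration* of $M$ if
$$\operatorname{Ext}^j(M,Y)=0\quad\text{for all }Y\in\mathsf D^{[m,n]}\text{ and }j\notin[m-b,\,n-a],$$
where $m\le n$ may be infinite. The number $\operatorname{pd}M$ is the length $b-a$ of a minimal finite projective concentration. It is $\infty$ if there is none.

**Resolutions** [M, Definitions 2.12 and 2.17]. Let $X\neq0$ be bounded above. A morphism $f:P\to X$ is *sup-projective* (*sppj*) if $P\in\mathcal P[-\sup X]$ and $H^{\sup X}(f)$ is surjective. An *sppj resolution* of $M=M_0$ is a sequence of exact triangles
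$$T_i:\qquad M_{i+1}\xrightarrow{g_{i+1}}P_i\xrightarrow{f_i}M_i\longrightarrow M_{i+1}[1]\qquad(i\ge0)$$
with $f_i$ sppj, where $P_i=0$ if $M_i=0$. Put $\delta_i=g_if_i:P_i\to P_{i-1}$. The resolution has *length* $e$ if $P_e\ne0$ and $P_i=0$ for $i>e$.

**Theorem** (Minamoto [M, Theorems 1.1 and 2.22]). *Let $M\in\mathsf D$ be nonzero and bounded above, let $s=\sup M$, and let $d\ge0$ be an integer. The following are equivalent.*

1. *$\operatorname{pd}M=d$.*
2. *For every sppj resolution of $M$ there is $e\ge0$ such that*
   - *(a) $M_e\in\mathcal P[-\sup M_e]$,*
   - *(b) $d=e+\sup P_0-\sup M_e$,*
   - *(c) $g_e$ is not a split monomorphism.*
3. *$M$ has an sppj resolution of some length $e$ such that $d=e+\sup P_0-\sup P_e$ and $\delta_e$ is not a split monomorphism.*
4. *$\operatorname{Ext}^j(M,N)=0$ for all $N\in\mathcal H$ and $j\notin[-s,d-s]$, and $\operatorname{Ext}^{d-s}(M,N)\ne0$ for some $N\in\mathcal H$.*
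5. *$d$ is the least number such that $M\in\mathcal P[-s]*\mathcal P[-s+1]*\cdots*\mathcal P[-s+d]$.*

Two conventions are implicit in [M]. The module $M$ is nonzero, so that $s$ is an integer, and the conditions on $g_e$ and $\delta_e$ are empty when $e=0$.

## 2. Earlier proofs, and what is new

The difficulty is to get from (4) to the other conditions. To split an sppj triangle $K\to P\to X\to K[1]$, one must show that its last morphism vanishes. Condition (4) only controls morphisms into objects with one cohomology module, whereas $K$ may have infinitely many.

- **Minamoto** [M] first proves a syzygy formula for $\operatorname{pd}$ and characterizes dimension zero (Lemmas 2.13 and 2.14). To handle (4), he computes Ext from an sppj resolution by a case analysis (Lemma 2.18) and proves a splitting lemma for three-term complexes (Lemma 2.20). He then analyses the infinite tail of a resolution (Claim 2.21) and inducts on the amplitude of the test object.
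- **Kostas** [K, Proposition 2.15] gives a short proof of (4)$\Leftrightarrow$(5) by dimension shifting, for compact silting objects. It assumes that both $R$ and $M$ have bounded cohomology, so that $K$ is a finite extension of shifted heart objects.
- **Yang** [Ya, Propositions 3.2 and 3.4] treats compact silting generators without that assumption. Two steps are referred to a companion paper: the passage from bounded to bounded above test objects, and the syzygy formula.
- **Lurie** [L, Proposition 7.2.2.6] proves the heart criterion in dimension zero, for stable $\infty$-categories with a left complete t-structure. He reaches unbounded objects as limits of their Postnikov towers.

Related results are Tomonaga's version with finitely generated terms [T, §1] and Bondarko's detection of weights by weight complexes and pure functors [B].

The shortest complete route I know from this literature combines dimension shifting with the Postnikov argument. Its splitting step needs an induction on amplitude, the identification $K\simeq\operatorname{holim}_n\tau^{\ge-n}K$, the Milnor sequence, and the vanishing of a $\lim^1$ term.

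**What is new here is the proof**, which makes two simplifications.

1. The splitting step takes a single cone. We construct $r:P\to K$ such that the composite $K\to P\to K$ acts as the identity on every Ext group into the heart. Its cone then has no top cohomology, so it is zero. Bounded and unbounded $K$ are treated alike.
2. We prove only a one-sided syzygy inequality, and only for Ext into the heart. It closes a cycle of four inequalities that yields all five conditions together. No syzygy formula for $\operatorname{pd}$ and no separate minimality argument is needed.

The construction of $r$ is taken from the start of Minamoto's proof of his Lemma 2.14. That proof also tests only against shifted heart objects. It continues by splitting an idempotent of $P$ and eliminating a complementary summand of $K$, and he does not use it to derive anything from (4). Our cone step is a form of the classical Whitehead–Nakayama argument. The invariant $h$ below is the projective dimension relative to the heart used in [K].

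## 3. The proof

### Standard facts

We use two facts.

**(A)** Let $X\in\mathsf D^{\le0}$ and $N\in\mathcal H$. Then $\operatorname{Ext}^j(X,N)=0$ for $j<0$, and every morphism $X\to N$ factors through the truncation morphism $X\to H^0X$.

**(B)** If $P\in\mathcal P$ and $H^0Y=0$, then $\operatorname{Hom}(P,Y)=0$.

Fact (A) holds for every t-structure [BBD, §1.3]. Fact (B) follows from $\operatorname{Hom}(R^{(I)},Y)=(H^0Y)^I$. This formula also shows that sppj morphisms, and hence sppj resolutions, exist.

Fact (B) gives a *lifting property*. If $Y\in\mathsf D^{\le0}$ and $v:Y\to Z$ is surjective on $H^0$, then the cone of $v$ has $H^0=0$. So every morphism from an object of $\mathcal P$ to $Z$ lifts along $v$.

If $K\to P\to X\to K[1]$ is an exact triangle with $P\to X$ sppj, the long exact cohomology sequence gives
$$\sup K\le\sup P=\sup X.\tag{i}$$

Define
$$h(X)=\sup\{j:\operatorname{Ext}^j(X,N)\ne0\text{ for some }N\in\mathcal H\}.$$
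If $t=\sup X$ is finite, the truncation morphism $X\to(H^tX)[-t]$ is nonzero. Hence
$$h(X)\ge-\sup X\qquad\text{for every nonzero bounded above }X.\tag{ii}$$

### The lemma

**Lemma.** *Let $K\xrightarrow{g}P\xrightarrow{f}X\to K[1]$ be an exact triangle with $f$ sppj and $h(X)<\infty$. Then $h(K)\le h(X)-1$, or $g$ is a split monomorphism.*

*Proof.* Shift so that $\sup X=0$. Then $P\in\mathcal P$, $K\in\mathsf D^{\le0}$ and $h(X)\ge0$. For $N\in\mathcal H$ consider the exact sequence
$$\operatorname{Ext}^j(P,N)\xrightarrow{g^*}\operatorname{Ext}^j(K,N)\longrightarrow\operatorname{Ext}^{j+1}(X,N).$$
The left term vanishes for $j\ne0$ by (B). The right term vanishes for $j\ge h(X)$. If $h(X)\ge1$, this gives $h(K)\le h(X)-1$.

Suppose $h(X)=0$. The sequence and (A) show that $\operatorname{Ext}^j(K,N)=0$ for $j\ne0$, and that $g^*$ is surjective for $j=0$. So the truncation $\pi:K\to H^0K$ equals $qg$ for some $q:P\to H^0K$. By the lifting property, $q=\pi r$ for some $r:P\to K$. Thus $u=rg$ satisfies
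$$\pi u=\pi.$$
Every morphism $K\to N$ factors through $\pi$, so $u$ acts as the identity on $\operatorname{Ext}^j(K,N)$ for all $j$ and all $N\in\mathcal H$. The cone $C$ of $u$ therefore has $\operatorname{Ext}^j(C,N)=0$ for all $j$ and $N$. Since $C$ is bounded above, (ii) forces $C=0$. Hence $u$ is invertible, and $u^{-1}r$ is a retraction of $g$. ∎

### Proof of the theorem

All five conditions are invariant under shifting $M$, so assume $\sup M=0$. Fix any sppj resolution of $M$ and put $s_i=\sup M_i$. By (i), $0=s_0\ge s_1\ge\cdots$.

**Step 1: where the resolution splits.** Call $X$ *shifted projective* if $X\in\mathcal P[n]$ for some $n$. If $X\ne0$, then necessarily $n=-\sup X$, because (B) with $Y=P$ shows that every nonzero $P\in\mathcal P$ has $H^0P\ne0$.

If $M_i$ is shifted projective, then $f_i$ has a section by the lifting property, so $T_i$ splits. If $T_i$ splits, then $P_i\cong M_i\oplus M_{i+1}$, so both $M_i$ and $M_{i+1}$ are shifted projective. Hence there is $\varepsilon\in\mathbb N\cup\{\infty\}$ such that
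$$M_i\text{ is shifted projective}\iff g_{i+1}\text{ is a split monomorphism}\iff i\ge\varepsilon.\tag{iii}$$
A morphism out of $0$ is a split monomorphism, so $M_i\ne0$ for all integers $0\le i\le\varepsilon$.

**Step 2: a cycle of inequalities.** Put $\lambda=\varepsilon-s_\varepsilon$, with $\lambda=\infty$ if $\varepsilon=\infty$. Let $\ell$ be the least $n\ge0$ with $M\in\mathcal P*\cdots*\mathcal P[n]$, with $\ell=\infty$ if there is none. We claim that
$$h(M)\ \le\ \operatorname{pd}M\ \le\ \ell\ \le\ \lambda\ \le\ h(M).\tag{iv}$$
For each inequality we may assume that its right side is finite.

*$h(M)\le\operatorname{pd}M$.* Let $[a,b]$ be a projective concentration of $M$. Testing on $\mathcal H=\mathsf D^{[0,0]}$ gives $h(M)\le-a$. It also gives $b\ge0$, since $\operatorname{Hom}(M,H^0M)\ne0$. So $h(M)\le b-a$.

*$\operatorname{pd}M\le\ell$.* Let $Y\in\mathsf D^{[m,n]}$, $P\in\mathcal P$ and $0\le i\le\ell$. By (B), $\operatorname{Ext}^j(P[i],Y)=0$ for $j\notin[m,n+\ell]$. This vanishing passes to extensions, hence to $M$. So $[-\ell,0]$ is a projective concentration of $M$.

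*$\ell\le\lambda$.* The triangles $P_i\to M_i\to M_{i+1}[1]\to P_i[1]$ for $i<\varepsilon$, together with $M_\varepsilon\in\mathcal P[-s_\varepsilon]$, give
$$M\in\mathcal P[-s_0]*\mathcal P[1-s_1]*\cdots*\mathcal P[\varepsilon-s_\varepsilon].$$
The shifts increase strictly from $0$ to $\lambda$. Any missing shifts can be inserted, since $0\in\mathcal P$.

*$\lambda\le h(M)$.* Let $i$ be an integer with $0\le i\le\varepsilon$. None of $T_0,\dots,T_{i-1}$ splits. Applying the Lemma to them in turn, and then (ii), gives
$$h(M)\ \ge\ i+h(M_i)\ \ge\ i-s_i\ \ge\ i.$$
Thus $\varepsilon$ is finite, and taking $i=\varepsilon$ gives $h(M)\ge\lambda$.

This proves (iv). The four numbers are equal, and in particular $\lambda$ is the same for every resolution.

**Step 3: reading off the conditions.** Conditions (1) and (5) say that $\operatorname{pd}M=d$ and $\ell=d$. By (A), condition (4) says that $h(M)=d$. By (iii), conditions (2a) and (2c) together say exactly that $e=\varepsilon$, so (2) says that $\lambda=d$ for every resolution. Hence (1), (2), (4) and (5) are equivalent.

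Given (2), take any resolution, replace $f_e$ by the identity of $M_e$, and continue with zeros. The resulting resolution satisfies (3).

Conversely, take a resolution as in (3). Since $P_{e+1}=0$, we have $M_{e+1}=0$, so $f_e$ is an isomorphism. Thus $M_e$ is shifted projective and, if $e>0$, the morphism $g_e=\delta_ef_e^{-1}$ is not a split monomorphism. By (iii), $e=\varepsilon$. Hence $d=\lambda=\operatorname{pd}M$, which is (1). ∎

## 4. The generality of the argument

Minamoto notes that his results have an abstract form [M, Remark 2.10]. The proof above applies verbatim to any triangulated category $\mathsf D$ with a t-structure and a class $\mathcal P\subset\mathsf D^{\le0}$, closed under isomorphisms and direct summands, such that:

- (B) holds;
- every $X\in\mathsf D^{\le0}$ receives a morphism from an object of $\mathcal P$ that is an epimorphism on $H^0$;
- $\bigcap_n\mathsf D^{\le n}=0$.

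Here "bounded above" means lying in some $\mathsf D^{\le n}$. The second assumption provides resolutions. The third ensures that a nonzero bounded above object has a top cohomology object, which gives (ii). No enhancement, infinite sums or products, idempotent completeness, or left completeness is required.

The third assumption cannot be dropped. Suppose $0\ne Z\in\bigcap_n\mathsf D^{\le n}$ and $0\ne P\in\mathcal P$. Then $P\oplus Z$ satisfies (4) with $d=0$. It does not lie in $\mathcal P$, since otherwise $Z\in\mathcal P$ and (B) would give $\mathrm{id}_Z=0$.
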